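# An elementary determination of the book crossing numbers of complete graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a *$k$-page drawing* of a graph, the vertices are placed on a line and every edge is drawn in one of $k$ half-planes bounded by that line. The least number of crossings in such a drawing of $G$ is denoted by $\nu_k(G)$. De Klerk, Pasechnik and Salazar obtained lower bounds on $\nu_k(K_n)$ for $3\le k\le 20$ by solving large semidefinite programs, and conjectured that the true value is the number $Z_k(n)$ of crossings in a classical construction. We prove this conjecture for all $k$ and $n$ by a short counting argument. In particular, all of their lower bounds and exact values follow without a computer.

## 1 Introduction

A *book* with $k$ pages is a union of $k$ half-planes, the *pages*, glued along their common boundary line, the *spine*. To draw a graph in a book, one puts its vertices on the spine and routes each edge within a single page. Crossing-free drawings of this kind were studied by Bernhart and Kainen [4]. Shahrokhi, Sýkora, Székely and Vrt'o [10] investigated what happens when too few pages are available and crossings are unavoidable.

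### 1.1 The $k$-page crossing number of $K_n$

Write $\nu_k(G)$ for the least number of crossings with which $G$ can be drawn in a book with $k$ pages. The main result of De Klerk, Pasechnik and Salazar [7] is a family of inequalities

$$
\nu_k(K_n)\ \ge\ \lambda_{k,m}\binom n4\qquad (n>m), \tag{1}
$$

for $3\le k\le 20$ and $m\in\{39,49,59,69\}$. The constants are listed in [7, Table 2]; for example, $\lambda_{3,69}=0.15452$ and $\lambda_{20,69}=0.00077482$. Their proof passes through a maximum $k$-cut problem, its semidefinite relaxation, a symmetry reduction, and the numerical solution of the reduced programs.

We replace these steps by one elementary inequality for a single page. The resulting bound is exact. Let

$$
Z_k(n):=\frac12\sum_{1\le \ell<n/k}(n-k\ell)(\ell-1)(n-\ell-1). \tag{2}
$$

**Theorem 1.** *For all positive integers $k$ and $n$, we have $\nu_k(K_n)=Z_k(n)$.*

This statement was conjectured in [7, Section 5.2]. Our proof uses no earlier result on crossing numbers.

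### 1.2 Structure of the rest of the paper

Section 2 reviews earlier work and identifies the ideas taken from it. The whole proof of the lower bound is in Section 3, and (1) is deduced in Section 4. Section 5 counts the crossings in the known construction, which completes the proof of Theorem 1. Section 6 mentions two remaining questions.

## 2 $k$-page drawings of $K_n$: earlier results and bounds

### 2.1 Upper bounds

Blažek and Koman [5] found $2$-page drawings with $Z_2(n)$ crossings and indicated an extension to more pages. Constructions for every $k$ were worked out by Damiani, D'Antona and Salemi [6] and by Shahrokhi et al. [10].

The crossings in the construction of [6] were counted in [7]. The answer is given there in the form $F(t_1,n)+\dots+F(t_k,n)$, where $t_1,\dots,t_k$ are integers that sum to $n$ and differ by at most one, and

$$
F(t,n)=\frac{t(t-1)(t-2)(2n-3-t)}{24}=\frac12\sum_{\ell=1}^{t}(t-\ell)(\ell-1)(n-\ell-1).
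$$

Adding these $k$ sums term by term gives (2), so our $Z_k(n)$ agrees with that of [7].

### 2.2 Exact results and lower bounds

The case $k=1$ of Theorem 1 is immediate. The case $k=2$ is due to Ábrego, Aichholzer, Fernández-Merchant, Ramos and Salazar [1]. It also follows from the recent proof of the Harary–Hill conjecture by OpenAI [8]; see the exposition by Balko [3].

For $k\ge3$, several values with $k\le5$ and $n\le15$ were established in [7] with the help of a satisfiability solver. Ábrego, Dandurand, Fernández-Merchant, Lagoda and Sapozhnikov [2] settled the range $2k<n\le 3k$ and improved the constants in (1) for $k\ge14$. They did so by determining the maximum number of edges in a convex drawing with at most $\ell$ crossings per edge, for each $\ell\le4$. For large $k$, their asymptotic lower bound is about $0.32$ times the upper bound. We know of no earlier computer-free proof of all the inequalities (1).

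### 2.3 Ideas used in this paper

As in [2], we bound the crossings on each page by an affine function of its edge set and then add over the pages. In [2] all diagonals have the same weight, whereas here the weight depends on the length of the diagonal.

The closest predecessor of our count is [1]. That paper encodes a drawing as a triangular matrix and counts, along rows and columns, the entries of one color to the right of and above a given entry. These are the numbers $p$ and $q$ below. In the terminology of [1], if $H$ is drawn on one page and its complement on another, then $ij$ is a $(c+p+q)$-edge, with $c$ as in Section 3.2. The function $\varphi$ corresponds to the iterated partial sums used there. What we add is an inequality for a single page, with a free parameter that can be matched to any number of pages, and a proof that needs no induction.

## 3 Bounding $\nu_k(K_n)$ one page at a time

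Number the vertices $1,\dots,n$ along the spine. For a set $H$ of edges, let $\operatorname{cr}(H)$ be the number of quadruples $h<i<j<l$ with $hj\in H$ and $il\in H$. Two such edges must cross if they share a page, and if all edges are semicircles then no other pairs cross. Hence $\nu_k(K_n)$ is the minimum of $\operatorname{cr}(H_1)+\dots+\operatorname{cr}(H_k)$ over all partitions of the edges of $K_n$ into $k$ possibly empty sets.

### 3.1 A weight function

Fix an integer $r$ with $1\le r\le n-1$. For integers $x\ge0$, put

$$
\varphi(x):=\begin{cases}\binom{r-x}{2}&\text{if } x\le r-2,\\[2pt] 0&\text{otherwise.}\end{cases}
$$

Note that $\varphi(n-2)=0$. The second difference $\varphi(x)-2\varphi(x+1)+\varphi(x+2)$ equals $1$ for $x\le r-2$ and $0$ otherwise. Therefore, for all integers $x,s,t\ge0$,

$$
0\ \le\ \varphi(x)-\varphi(x+s)-\varphi(x+t)+\varphi(x+s+t)\ \le\ st. \tag{3}
$$

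Indeed, the middle expression is the sum of the second differences at $x+u+v$ over $0\le u<s$ and $0\le v<t$.

For a pair $i<j$, let

$$
a=a_{ij}:=j-i-1\qquad\text{and}\qquad b=b_{ij}:=(i-1)+(n-j)
$$

be the numbers of vertices inside and outside the pair, so that $a+b=n-2$. The *weight* of $ij$ is

$$
w_{ij}:=\varphi(0)-\varphi(a)-\varphi(b).
$$

Each of the quantities $b$, $j-2$ and $n-i-1$ takes the value $x\in\{0,\dots,n-2\}$ on exactly $x+1$ pairs, while $a$ takes it on $n-(x+1)$ pairs. The standard identities $\sum_x\varphi(x)=\binom{r+1}{3}$ and $\sum_x(x+1)\varphi(x)=\binom{r+2}{4}$ therefore give

$$
\begin{aligned}
T&:=\sum_{i<j}\varphi(b)=\sum_{i<j}\varphi(j-2)=\sum_{i<j}\varphi(n-i-1)=\binom{r+2}{4},\\
S&:=\sum_{i<j}\varphi(a)=n\binom{r+1}{3}-T.
\end{aligned} \tag{4}
$$

### 3.2 The bound for one page

**Lemma 2.** *Every set $H$ of edges of $K_n$ satisfies*

$$
\operatorname{cr}(H)\ \ge\ \sum_{ij\in H}w_{ij}-S+2T .
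$$

*Proof.* For every pair $i<j$, whether or not it belongs to $H$, define

$$
p_{ij}:=|\{l>j: il\in H\}|,\qquad q_{ij}:=|\{h<i: hj\in H\}|,\qquad
c_{ij}:=\begin{cases}0&\text{if } ij\in H,\\ a_{ij}&\text{if } ij\notin H.\end{cases}
$$

We omit the subscripts. Grouping the quadruples $h<i<j<l$ by their two middle vertices gives

$$
\operatorname{cr}(H)=\sum_{i<j}pq. \tag{5}
$$

The key observation is the following.

> $(*)$ For fixed $i$ and varying $j$, the numbers $c+p$ are a permutation of the numbers $a$. For fixed $j$ and varying $i$, the numbers $c+q$ are a permutation of the numbers $a$.

To see this, fix $i$ and suppose that it has $d$ neighbors in $H$ to its right. As $j$ runs through these neighbors from right to left, $c+p=p$ takes the values $0,\dots,d-1$. If $j>i$ is a non-neighbor, then $c+p=a+p$ equals $d$ plus the number of non-neighbors strictly between $i$ and $j$. So the non-neighbors, from left to right, give the values $d,\dots,n-i-1$. Altogether we obtain $0,\dots,n-i-1$, which are the values of $a$. The second assertion follows by reversing the spine.

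Now apply the upper bound in (3) with $(x,s,t)=(c,p,q)$:

$$
pq\ \ge\ \varphi(c)-\varphi(c+p)-\varphi(c+q)+\varphi(c+p+q).
$$

Since $q\le i-1$ and $p\le n-j$, we may also apply the lower bound in (3) with $(x,s,t)=(c+p+q,\ i-1-q,\ n-j-p)$:

$$
\varphi(c+p+q)\ \ge\ \varphi(c+p+i-1)+\varphi(c+q+n-j)-\varphi(c+b).
$$

Together these give

$$
\begin{aligned}
pq\ \ge\ \bigl[\varphi(c)-\varphi(c+b)\bigr]
&-\bigl[\varphi(c+p)-\varphi(c+p+i-1)\bigr]\\
&-\bigl[\varphi(c+q)-\varphi(c+q+n-j)\bigr].
\end{aligned} \tag{6}
$$

Sum (6) over all pairs $i<j$. By (5), the left side sums to $\operatorname{cr}(H)$.

The first bracket equals $\varphi(a)+w_{ij}$ if $ij\in H$, and $\varphi(a)-\varphi(n-2)=\varphi(a)$ otherwise. Its sum is therefore $S+\sum_{ij\in H}w_{ij}$.

By $(*)$, the sums of the other two brackets are unchanged if $c+p$ and $c+q$ are replaced by $a$. These brackets then become $\varphi(a)-\varphi(j-2)$ and $\varphi(a)-\varphi(n-i-1)$, and by (4) each sums to $S-T$. Thus

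$$
\operatorname{cr}(H)\ \ge\ S+\sum_{ij\in H}w_{ij}-2(S-T). \qquad\square
$$

For $r=2$ and $n\ge4$, Lemma 2 is the familiar fact that $e$ diagonals of a convex $n$-gon determine at least $e-(n-3)$ crossing pairs.

### 3.3 The bound for $k$ pages

**Proposition 3.** *Let $k,n\ge1$ and $r=\lfloor (n-1)/k\rfloor$. Then*

$$
\nu_k(K_n)\ \ge\ \binom n2\binom r2-(k+1)\,n\binom{r+1}{3}+3k\binom{r+2}{4}\ =\ Z_k(n). \tag{7}
$$

*Proof.* Call the middle expression $B(r)$. If $r=0$, then $B(r)=Z_k(n)=0$, so assume that $r\ge1$. By (4), the edges of $K_n$ have total weight $\binom n2\binom r2-S-T$. Adding the inequality of Lemma 2 over the $k$ pages of an optimal drawing gives

$$
\nu_k(K_n)\ \ge\ \binom n2\binom r2-S-T-k(S-2T)\ =\ B(r).
$$

Finally, $B(0)=0$, and for $\ell\ge1$,

$$
\begin{aligned}
B(\ell)-B(\ell-1)&=\binom n2(\ell-1)-(k+1)\,n\binom \ell2+3k\binom{\ell+1}{3}\\
&=\tfrac12(n-k\ell)(\ell-1)(n-\ell-1).
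\end{aligned}
$$

Summing over $1\le\ell\le r$ gives $B(r)=Z_k(n)$. $\square$

## 4 Numerical consequences

### 4.1 Exact values

Evaluating (2) gives:

- $Z_3(n)=2,5,9,20,34,51,83,121,165$ for $n=7,\dots,15$;
- $Z_4(n)=3,7,12,18,34$ for $n=9,\dots,13$;
- $Z_5(n)=4,9$ for $n=11,12$.

These are the nonzero values of $\nu_k(K_n)$ reported in [7, Table 1].

### 4.2 Asymptotic bounds

To pass from one value of $n$ to all larger ones, we use the usual averaging argument (see, for instance, [9]).

**Corollary 4.** *For $k\ge1$ and $n\ge m\ge4$,*

$$
\nu_k(K_n)\ \ge\ \frac{Z_k(m)}{\binom m4}\binom n4 .
$$

*In particular, all the inequalities (1) hold.*

*Proof.* Take an optimal $k$-page drawing of $K_n$ with semicircular edges. By Proposition 3, every set of $m$ vertices spans at least $Z_k(m)$ crossings. Each crossing is spanned by $\binom{n-4}{m-4}$ such sets. Hence $\binom{n-4}{m-4}\nu_k(K_n)\ge\binom nm Z_k(m)$, which rearranges to the first assertion. The second follows because $Z_k(m)\ge\lambda_{k,m}\binom m4$ in every case, as Table 1 shows. $\square$

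| $k$ | $m=39$ | $m=49$ | $m=59$ | $m=69$ |
|---:|---:|---:|---:|---:|
| 3 | 13299 (11734) | 35380 (31415) | 77406 (69152) | 148764 (133583) |
| 4 | 7236 (6104) | 19558 (16839) | 43316 (37702) | 84048 (73593) |
| 5 | 4347 (3472) | 12006 (9941) | 26950 (22765) | 52767 (45076) |
| 6 | 2820 (2117) | 7896 (6279) | 17976 (14682) | 35640 (29524) |
| 7 | 1905 (1338) | 5390 (4154) | 12670 (9965) | 25146 (20337) |
| 8 | 1296 (868) | 3885 (2838) | 9219 (6989) | 18564 (14534) |
| 9 | 951 (573) | 2905 (1979) | 6905 (5035) | 14028 (10662) |
| 10 | 657 (380) | 2116 (1403) | 5180 (3694) | 10725 (7981) |
| 11 | 516 (253) | 1671 (1006) | 4105 (2746) | 8520 (6077) |
| 12 | 375 (165) | 1226 (723) | 3136 (2062) | 6780 (4660) |
| 13 | 234 (107) | 979 (522) | 2591 (1562) | 5505 (3634) |
| 14 | 198 (68) | 798 (376) | 2046 (1187) | 4356 (2847) |
| 15 | 162 (40) | 617 (268) | 1582 (898) | 3711 (2237) |
| 16 | 126 (22) | 436 (190) | 1361 (690) | 3066 (1760) |
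| 17 | 90 (11) | 345 (134) | 1140 (525) | 2421 (1386) |
| 18 | 54 (5) | 299 (91) | 919 (388) | 2064 (1086) |
| 19 | 18 (1) | 253 (58) | 698 (289) | 1803 (850) |
| 20 | 0 (0) | 207 (37) | 532 (219) | 1542 (670) |

*Table 1. The values $Z_k(m)$, obtained by substitution in (7). In parentheses are the values $\lambda_{k,m}\binom m4$ from [7, Table 2], rounded up.*

Letting $n\to\infty$ in (7), where $r/n\to1/k$, we see that Theorem 1 also determines the limit estimated in [2] and [7]:

$$
\lim_{n\to\infty}\frac{\nu_k(K_n)}{\binom n4}=\frac{2k-1}{k^3}.
$$

## 5 Drawing $K_n$ in $k$ pages with $Z_k(n)$ crossings

This section is needed only for the upper bound in Theorem 1. The construction is that of [6], in the geometric form used in [7, 10]. Its number of crossings, and formula (8) below, are from [7]. We include a short derivation for completeness.

**Proposition 5.** *For all $k,n\ge1$, we have $\nu_k(K_n)\le Z_k(n)$.*

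*Proof.* Whether the ends of two edges alternate depends only on the cyclic order of the vertices, so we label the vertices by $\mathbb Z_n$ around a circle. For $0\le s<n$, let $M_s$ consist of the edges $xy$ with $x+y\equiv s\pmod n$. These are parallel chords of a regular polygon, so no two of them cross.

Let $r=\lfloor(n-1)/k\rfloor$. Split $\{0,\dots,n-1\}$ into $k$ intervals, each of size $r$ or $r+1$. Give each interval a page, and draw on it the matchings $M_s$ with $s$ in that interval.

We first count the crossings between $M_s$ and $M_{s+\ell}$, where $0\le s<s+\ell<n$. Given such a crossing, choose one of the two ends $x$ of its edge in $M_s$. Let $g_1,g_2,g_3,g_4\ge1$ be the successive gaps between the four ends, going around the circle from $x$. The two edges lie in $M_s$ and $M_{s+\ell}$ exactly when

$$
2x+g_1+g_2\equiv s \pmod n,\qquad g_1+g_3=\ell,\qquad g_2+g_4=n-\ell .
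$$

So twice the number of crossings is the number of solutions $(x,g_1,g_2)$ of the congruence with $1\le g_1<\ell$ and $1\le g_2<n-\ell$. For given $g_1$ and $g_2$, there is one solution $x$ if $n$ is odd, and there are $1+(-1)^{s+g_1+g_2}$ if $n$ is even. The number of crossings between $M_s$ and $M_{s+\ell}$ is therefore

$$
\tfrac12(\ell-1)(n-\ell-1)+
\begin{cases}\tfrac12(-1)^s&\text{if $n$ and $\ell$ are both even,}\\ 0&\text{otherwise.}\end{cases} \tag{8}
$$

The matchings $M_s$ and $M_{s+\ell}$ never share a page if $\ell>r$. If $1\le\ell\le r$, the indices $s$ for which they do are obtained from $\{0,\dots,n-1\}$ by deleting the last $\ell$ elements of each interval. This leaves $n-k\ell$ indices. When $n$ and $\ell$ are both even, exactly half of these indices are even, so the terms $\frac12(-1)^s$ cancel. Summing (8) over these $s$ and over $1\le\ell\le r$ gives (2). $\square$

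Propositions 3 and 5 together prove Theorem 1.

## 6 Concluding remarks and open questions

For $n>k$, the proof shows that a partition of the edges into $k$ pages is optimal exactly when (6), with $r=\lfloor(n-1)/k\rfloor$, is an equality for every pair of vertices on every page. The optimal $2$-page drawings were classified in [1]. Can these local conditions be turned into a classification for every $k$?

Lemma 2 holds for any set of edges, so it also gives a lower bound for any graph once its vertex order is fixed. For $K_n$ the total weight does not depend on that order, but for other graphs it may. It would be interesting to know whether a variant of the weights gives sharp bounds for complete bipartite graphs.
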